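\documentclass[11pt,a4paper]{article}

\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{maintheorem}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathcal T}
\newcommand{\mm}{\mathfrak m}
\newcommand{\Tor}{\operatorname{Tor}}

\title{A locally soluble group with soluble proper subgroups\\ need not be soluble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A group is {\it minimal non-soluble} if it is not soluble but all its proper subgroups are. We construct $2^{\aleph_0}$ torsion-free locally soluble minimal non-soluble groups. This answers in the negative the question whether an infinite locally graded group with soluble proper subgroups must be soluble.
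\end{abstract}

\section{Introduction}

Much of the theory of generalized soluble groups is concerned with deciding whether a group belongs to a class $\mathfrak X$ by inspecting its smaller subgroups. Following Baer \cite{Baer}, one calls $\mathfrak X$ \emph{countably recognizable} when it is enough to inspect the countable ones. Brescia, Di Siena, Ingrosso and Trombetti \cite{BDIT} have recently shown that the class $\operatorname{SJ}$ is not countably recognizable, which decides the matter for the last of the principal generalized soluble classes.

The class of soluble groups is countably recognizable. In particular, an uncountable group is soluble as soon as its proper subgroups are. The corresponding recognition problem for countable groups is of a different nature, and it is the subject of this paper. A group in which recognition fails, that is, an insoluble group whose proper subgroups are soluble, is called \emph{minimal non-soluble}. The finite simple ones were determined by Thompson \cite{Thompson}, and the Tarski groups of Ol'shanskii \cite{Olshanskii} are infinite examples. Groups of the latter kind are customarily excluded by restricting attention to \emph{locally graded} groups, in which every non-trivial finitely generated subgroup has a non-trivial finite image.

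Within this class there are strong solubility theorems. Heineken and Mohamed \cite{HM} constructed non-nilpotent groups whose proper subgroups are nilpotent and subnormal, but their groups are metabelian. M\"ohres \cite{Mohres} proved that every group with all subgroups subnormal is soluble. By work of Smith \cite{Smith} and Asar \cite{Asar2000}, a locally graded group with nilpotent proper subgroups is soluble as well.

Much less is known when the proper subgroups are merely soluble. An infinite locally graded group with this property is hyperabelian, by Franciosi, de Giovanni and Newell \cite{FGN}, and locally soluble, by Dixon, Evans and Smith \cite{DES2005}. It is soluble if the derived lengths of its proper subgroups are bounded \cite{DE}, and further sufficient conditions were studied by Asar \cite{Asar2014}. Whether it is always soluble has remained an open question; see the introduction of \cite{ETT}, where this question is an obstacle to the description of the groups whose subgroups are subnormal or soluble. The locally soluble groups are also the case left undescribed in the classification in \cite{DES2005} of the locally (soluble-by-finite) groups whose proper subgroups are soluble-by-(finite rank). We show that the question has a negative answer.

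\begin{maintheorem}
There are $2^{\aleph_0}$ pairwise non-isomorphic countable perfect groups $G$, each of which is the union of a chain of normal subgroups
\[
\{1\}=N_0<N_1<N_2<\cdots
\]
with torsion-free abelian factors, such that every proper subgroup of $G$ lies in some $N_i$. In particular, $G$ is a torsion-free, hyperabelian, locally soluble minimal non-soluble group.
\end{maintheorem}

Thus any set of elements which escapes from all the $N_i$ generates $G$, just as any infinite subset generates a Pr\"ufer group. Our method needs elements of infinite order, and it does not decide whether a minimal non-soluble group can be a locally finite $p$-group \cite[Problem~16.5]{Kourovka}.

The theorem is deduced from the following property of the chain. For every $i\geq1$ and $z\in N_i$ there is an integer $k$ such that
\begin{equation}\label{eq:goal}
z\in\langle m,y\rangle' N_{i-1}
\qquad\text{for all }m\in N_{i+1}\setminus N_i\text{ and all }y\in G\setminus N_k.
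\end{equation}
Consider a subgroup which lies in no term of the chain. If it meets one factor, then by \eqref{eq:goal} it covers the factor below, and so it covers all lower factors. Hence it is the whole group.

There are only countably many triples $(z,m,y)$, and we impose one relation for each of them in turn. This is the plan of the construction of Tarski groups \cite{Olshanskii}, but small cancellation theory is not available inside soluble groups. We replace it by commutative algebra. At every stage $N_i/N_{i-1}$ is embedded by means of a derivation, as in the Magnus embedding \cite{Magnus}, in a module $B$ for $G/N_i$. This module has a filtration $(Z_j)$ whose factors are cyclic, each being defined by finitely many relations coming from the abelian group $M=N_{i+1}/N_i$.

Two facts drive the construction. The first is a vanishing theorem for derivations. It implies that $\langle m,y\rangle$ always contains an element whose image $u$ in $B$ lies higher in the filtration than the image of $z$, whatever relations have been imposed before. The second is that distant conjugates $m^{y^n}$ behave like new indeterminates over everything used so far. This allows us to impose a relation $u(m^{y^n}-1)=zy^r$ while keeping a filtration of the same kind, and without disturbing a prescribed finite-dimensional part of $B$. The lower factors are then adjusted by a change of rings.

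\section{Preliminaries}

In this section we fix the notation and collect the facts about group rings and derivations that will be needed. Modules are right modules. We write $a^g=g^{-1}ag$ and $[a,g]=a^{-1}a^g$. If $E$ is a subgroup and $S$ a subset of a group, then $E^S=\langle E^s:s\in S\rangle$. ``Almost all'' means all but finitely many. From now on primes are only labels, and the derived subgroup of $Y$ is written $[Y,Y]$.

Let $M$ be a torsion-free abelian group, written multiplicatively. We denote by $\Lambda=\Lambda(M)$ the localization of the domain $\Q M$ at its augmentation ideal. For $E\leq M$, let $I(E)$ be the ideal of $\Lambda$ generated by the elements $e-1$ with $e\in E$. Thus $\Lambda$ is a local ring with maximal ideal $\mm=I(M)$. If $L\leq M$, then $\Lambda(L)\subseteq\Lambda$, and $\Lambda$ is flat over $\Q L$ because $\Q M$ is free over $\Q L$.

An ideal $J$ of $\Lambda$ is \emph{defined over} $L$ if $J=J_0\Lambda$ for some ideal $J_0$ of $\Q L$. Every finitely generated ideal is defined over a finitely generated subgroup. A proper ideal defined over $L$ is contained in $I(L)$. As usual, $(J:\lambda)=\{\mu\in\Lambda:\lambda\mu\in J\}$.

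\begin{lemma}\label{lem:comm}
Let $L,E\leq M$ with $L\cap E=\{1\}$, let $J$ be an ideal defined over $L$, and let $\lambda\in\Lambda(L)$.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $J\cap I(E)=J\,I(E)$.
\item Multiplication by a non-zero element of $\Q E$ is injective on $\Lambda/J$.
\item The ideal $(J:\lambda)$ is defined over $L$, and $(J+I(E):\lambda)=(J:\lambda)+I(E)$. In particular, if $\lambda\notin J$, then $\lambda\notin J+I(E)$.
\item Let $\varphi:M\to M'$ be a homomorphism of torsion-free abelian groups which is injective on $L$. If $\lambda\notin J$, then $\varphi(\lambda)\notin\varphi(J)\Lambda(M')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $J=J_0\Lambda$. After multiplying $\lambda$ by a unit, we may assume that $\lambda\in\Q L$. Extension of ideals to a flat algebra commutes with finite intersections and with the operation $(\,\cdot:\tau)$ for an element $\tau$ of the ground ring \cite[Theorem~7.4]{Matsumura}. Hence $(J:\lambda)=(J_0:\lambda)\Lambda$, and it is enough to check (i), (ii) and the equality in (iii) in the ring $\Q[L\times E]=\Q L\otimes_\Q\Q E$.

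Let $\Delta$ be the augmentation ideal of $\Q E$. Part (i) is the identity $(J_0\otimes\Q E)\cap(\Q L\otimes\Delta)=J_0\otimes\Delta$. Part (ii) holds because $(\Q L/J_0)\otimes\Q E$ is a free module over the domain $\Q E$. The equality in (iii) is seen by factoring out $\Q L\otimes\Delta$. If $\lambda\notin J$, then $(J:\lambda)+I(E)\subseteq\mm$, which gives the last assertion of (iii).

Finally, $\lambda\notin J$ if and only if $(J_0:\lambda)$ is contained in the augmentation ideal of $\Q L$. This condition does not depend on the group in which $L$ is embedded, and (iv) follows.
\end{proof}

\begin{definition}
A \emph{pair} $(H,M)$ consists of a group $H$ and a torsion-free abelian normal subgroup $M$. A \emph{morphism} $(H,M)\to(H',M')$ is a homomorphism $H\to H'$ mapping $M$ into $M'$.
\end{definition}

Let $(H,M)$ be a pair. The elements of $\Q M$ with non-zero augmentation form an $H$-invariant multiplicative set, and hence an Ore set of regular elements of $\Q H$. We denote the corresponding localization by $\Gamma=\Gamma(H,M)$. If $J$ is an ideal of $\Lambda=\Lambda(M)$ and $t$ runs over a transversal to $M$ in $H$, then
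\[
\Gamma=\bigoplus_t\Lambda t,
\qquad
\Gamma/J\Gamma=\bigoplus_t(\Lambda/J)t,
\]
and $a\in M$ acts on the summand $(\Lambda/J)t$ as multiplication by $tat^{-1}$. There is a natural ring homomorphism $\Gamma\to\Q[H/M]$ which kills $\mm$. A morphism of pairs induces a homomorphism of the corresponding rings $\Gamma$.

\begin{definition}
An element $y\in H$ is \emph{wandering} for the pair $(H,M)$ if it has the following properties.
\begin{enumerate}[label=\textnormal{(W\arabic*)},leftmargin=*]
\item If $E,L\leq M$ are finitely generated and $S\subseteq H$ is finite, then $E^{y^nS}\cap L=\{1\}$ for almost all integers $n$.
\item If $1\neq m\in M$ and $S\subseteq H$ is a finite set of elements distinct modulo $M$, then, for almost all integers $n$, the conjugates $m^{y^ns}$ with $s\in S$ are linearly independent in $M$.
\end{enumerate}
\end{definition}

A \emph{derivation} from a group $Y$ to a $Y$-module $B$ is a map $d$ such that $d(vw)=d(v)w+d(w)$. It is \emph{inner} if there is $f\in B$ with $d(w)=f(w-1)$ for all $w$. A derivation on a free group can be prescribed arbitrarily on a basis. If $a$ and $a'$ commute, then
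\begin{equation}\label{eq:commute}
d(a)(a'-1)=d(a')(a-1).
\end{equation}
If $R\trianglelefteq Y$ acts trivially on $B$, then the restriction of $d$ to $R$ is a homomorphism, and
\begin{equation}\label{eq:conj}
d(v^w)=d(v)w,\qquad d([v,w])=d(v)(w-1)\qquad(v\in R,\ w\in Y).
\end{equation}

A group has \emph{unique products} if, for any two non-empty finite subsets $U$ and $V$, some element has exactly one expression $uv$ with $u\in U$ and $v\in V$. The next fact is well known.

\begin{lemma}\label{lem:up}
Let $H$ be the union of a chain of normal subgroups $\{1\}=K_0\leq K_1\leq\cdots$ with torsion-free abelian factors. Then $H$ is torsion-free and has unique products.
\end{lemma}

\begin{proof}
Order each factor, and call an element of $K_i\setminus K_{i-1}$ positive if its image in $K_i/K_{i-1}$ is positive. This defines a right-invariant total order on $H$. If $uv$ is the largest element of $UV$, then $u$ is the largest element of $U$, and this determines $v$.
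\end{proof}

\section{The modules of the construction}

In this section we introduce the modules in which the factors of our groups will be embedded. We show that relations of a certain shape can be imposed on them, and that derivations into them are inner. Throughout, $(H,M)$ is a pair, $\Lambda=\Lambda(M)$ and $\Gamma=\Gamma(H,M)$. Subspaces are taken over $\Q$.

\begin{definition}
Let $B$ be a $\Gamma$-module with a given generating sequence $(b_j)_{j\geq i}$. Put $Z_j=\sum_{l\leq j}b_l\Gamma$, so that $Z_j=0$ for $j<i$. We call $B$ \emph{triangular} if there are finitely generated proper ideals $J_j$ of $\Lambda$, almost all zero, such that
\[
\{\rho\in\Gamma:b_j\rho\in Z_{j-1}\}=J_j\Gamma\qquad(j\geq i).
\]
Thus $Z_j/Z_{j-1}\simeq\Gamma/J_j\Gamma$. We call $J_j$ the \emph{$j$-th ideal} of $B$. A quotient of $B$ is always considered with the images of the $b_j$ as its generating sequence.
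\end{definition}

An element $u\in Z_j\setminus Z_{j-1}$ is said to have \emph{degree} $j$. It can be written as
\begin{equation}\label{eq:leading}
u=\sum_{t\in T}b_j\lambda_tt+u',
\qquad \lambda_t\in\Lambda\setminus J_j,\quad u'\in Z_{j-1},
\end{equation}
where $T$ is a non-empty finite set of elements distinct modulo $M$.

Let $W$ be a finite-dimensional subspace of $B$. Choose a basis of $W$ containing a basis of every $W\cap Z_j$, and write its members in the form \eqref{eq:leading}, using one fixed transversal. Taking linear combinations, we find a finite subset $T_W$ of the transversal and a finitely generated subgroup $L\leq M$ such that every non-zero element of $W$ has an expression \eqref{eq:leading} with $T\subseteq T_W$ and all $\lambda_t\in\Lambda(L)$. We may enlarge $L$ so that all the $J_j$ are defined over it. Such a subgroup $L$ will be called \emph{large for $W$}. Every finitely generated subgroup of $M$ containing $L$ is then large for $W$ too.

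\begin{lemma}\label{lem:relations}
Let $B$ be triangular, let $\sigma_1,\ldots,\sigma_e\in\mm$ and let $c_1,\ldots,c_e\in Z_{j-1}$. Assume that, for all $\mu_1,\ldots,\mu_e\in\Lambda$,
\[
\sum_h\sigma_h\mu_h\in J_j
\quad\Longrightarrow\quad
\sum_h(b_j\sigma_h-c_h)\mu_h=0.
\]
Put $N=\sum_h(b_j\sigma_h-c_h)\Gamma$. Then $N\cap Z_{j-1}=0$ and $B/N$ is triangular. Its $j$-th ideal is $J_j+\sum_h\sigma_h\Lambda$, and its other ideals are those of $B$.
\end{lemma}

\begin{proof}
An element of $N$ has the form $\sum_t\sum_h(b_j\sigma_h-c_h)\mu_{ht}t$, where $t$ runs over a transversal. If it lies in $Z_{j-1}$, then $\sum_h\sigma_h\mu_{ht}\in J_j$ for every $t$, and so the element is zero. Thus $N\cap Z_{j-1}=0$. As $N\leq Z_j$, the factors $Z_l/Z_{l-1}$ with $l\neq j$ are unchanged in $B/N$. The $j$-th factor becomes $\Gamma/(J_j+\sum_h\sigma_h\Lambda)\Gamma$, and the ideal occurring here lies in $\mm$.
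\end{proof}

The next lemma says that a subgroup of $M$ in general position can be made to fix any given finite subset of $B$.

\begin{lemma}\label{lem:fix}
Let $B$ be triangular and let $W$ be a finite-dimensional subspace of $B$. Let $T\subseteq H$ and $C\subseteq Z_{j-1}+\sum_{t\in T}b_j\Lambda t$ be finite sets. There are a finite set $S\subseteq H$ and a finitely generated subgroup $L\leq M$ with the following property. For every finitely generated $E\leq M$ with $E^S\cap L=\{1\}$, there is a submodule $N\leq Z_j\cap B\mm$ such that:
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item $B/N$ is triangular and $W\cap N=0$;
\item $E$ fixes the image of every element of $C$;
\item the subgroup $E_1=\langle tEt^{-1}:t\in T\rangle$ fixes the image of $b_j$, and the $j$-th ideal of $B/N$ is $J_j+I(E_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $j$. Put $J=J_j$, and write each $c\in C$ as $c'+\sum_{t\in T}b_j\lambda_{ct}t$ with $c'\in Z_{j-1}$. Let $C'$ consist of the elements $c'$ and the elements $b_j\sigma t$, where $t\in T$ and $\sigma$ runs over a finite generating set of $J$. This is a finite subset of $Z_{j-1}$. Let $S'$ and $L'$ be given by the induction hypothesis for $C'$ and $W$. (If $Z_{j-1}=0$, take $S'=\varnothing$, $L'=\{1\}$, and $N'=0$ below.) Put $S=S'\cup T^{-1}$, and let $L\geq L'$ be large for $W$.

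Suppose that $E^S\cap L=\{1\}$. By induction there is $N'\leq Z_{j-1}\cap B\mm$ such that $B'=B/N'$ is triangular, $W\cap N'=0$, and $E$ fixes the elements of $C'$ in $B'$. The $j$-th ideal of $B'$ is still $J$. Since $E$ fixes $b_j\sigma t$, the group $tEt^{-1}$ fixes $b_j\sigma$. Hence $b_jJ\,I(E_1)=0$ in $B'$. Now $E_1\cap L=\{1\}$, so Lemma~\ref{lem:comm}(i) gives
\[
b_j\bigl(J\cap I(E_1)\bigr)=0\qquad\text{in }B'.
\]
We may therefore apply Lemma~\ref{lem:relations} to $B'$, with $c_h=0$ and $\sigma_h=a_h-1$, where the $a_h$ generate $E_1$. Let $B/N$ be the resulting triangular module. Then $N\leq Z_j\cap B\mm$ and (iii) holds. For $a\in E$ and $t\in T$ we have $b_j\lambda_{ct}t(a-1)=b_j(tat^{-1}-1)\lambda_{ct}t=0$ in $B/N$, which gives (ii).

Finally, let $0\neq w\in W$. If the degree of $w$ exceeds $j$, then $w\notin N$ because $N\leq Z_j$. If it is less than $j$, then $w\notin N$ because $N\cap Z_{j-1}=N'$. If it equals $j$, then $w$ has an expression \eqref{eq:leading} with coefficients in $\Lambda(L)\setminus J$. These lie outside $J+I(E_1)$ by Lemma~\ref{lem:comm}(iii), so again $w\notin N$.
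\end{proof}

We can now impose the relations on which the construction rests.

\begin{proposition}\label{prop:link}
Let $B$ be triangular, let $y$ be wandering and let $1\neq m\in M$. Let $u\in B$ have degree $j$, let $z\in Z_{j-1}$, and let $W$ be a finite-dimensional subspace of $B$. Then there are integers $n,r$ and a submodule $N\leq B\mm+z\Gamma$ such that $B/N$ is triangular, $W\cap N=0$, and
\[
u(m^{y^n}-1)\equiv zy^r\pmod N.
\]
\end{proposition}

\begin{proof}
Put $J=J_j$. Singling out one term of \eqref{eq:leading}, write
\[
u=b_j\lambda t_0+v,\qquad \lambda\notin J,\qquad v\in Z_{j-1}+\sum_{t\in T}b_j\Lambda t,
\]
where $T$ is finite, $t_0\notin T$, and the elements of $T\cup\{t_0\}$ are distinct modulo $M$. We take three successive quotients.

\smallskip
\noindent\emph{The first quotient.} Let $C$ consist of $v$ and the elements $b_j\sigma t_0\in Z_{j-1}$, where $\sigma$ runs over a finite generating set of $J$. Let $S$ and $L$ be given by Lemma~\ref{lem:fix} for $T$, $C$ and $W$. Enlarging them, we may assume that $S\supseteq T^{-1}\cup\{t_0^{-1}\}$, that $L$ is large for $W$, and that $\lambda\in\Lambda(L)$. As $y$ is wandering, we can choose $n$ so that $a=m^{y^n}$ satisfies $\langle a\rangle^S\cap L=\{1\}$ and the elements $tat^{-1}$, for $t\in T\cup\{t_0\}$, are independent. Put
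\[
a_0=t_0at_0^{-1},\qquad E_1=\langle tat^{-1}:t\in T\rangle.
\]
The product $L\times E_1\times\langle a_0\rangle$ is direct.

Lemma~\ref{lem:fix}, with $E=\langle a\rangle$, gives a triangular quotient $B'$ in which $W$ embeds and whose $j$-th ideal is $J'=J+I(E_1)$. Put $\tau=\lambda(a_0-1)$. In $B'$ we have
\begin{equation}\label{eq:first}
u(a-1)=b_j\tau t_0,\qquad b_jJ(a_0-1)=0,\qquad b_jI(E_1)=0.
\end{equation}
The ideal $J'$ is defined over $L_1=L\times E_1$. Hence parts (ii) and (iii) of Lemma~\ref{lem:comm} show that
\[
K:=(J':\tau)=(J':\lambda)=(J:\lambda)+I(E_1).
\]
By \eqref{eq:first}, $b_j\tau K=0$ in $B'$. Moreover $K$ is a proper ideal defined over $L_1$, so $K\subseteq I(L_1)$.

\smallskip
\noindent\emph{The second quotient.} If $Z_{j-1}=0$, put $B''=B'$ and $r=0$. Otherwise apply Lemma~\ref{lem:fix} to $B'$, the index $j-1$, the set $\{z\}$ and the image of $W$. By (W1), for a suitable integer $r$ the lemma applies to the subgroup $E=L_1^{t_0y^{-r}}$. We obtain a triangular quotient $B''$ of $B'$ in which $W$ embeds and $E$ fixes $z$. Its $j$-th ideal is still $J'$, since the kernel lies in the image of $Z_{j-1}$. In either case $L_1$ fixes $c=zy^rt_0^{-1}$ in $B''$, and therefore $cK=0$.

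\smallskip
\noindent\emph{The third quotient.} We have shown that $(b_j\tau-c)\mu=0$ in $B''$ whenever $\tau\mu\in J'$. By Lemma~\ref{lem:relations}, the module $B/N=B''/(b_j\tau-c)\Gamma$ is triangular. By construction $N\leq Z_j\cap(B\mm+z\Gamma)$, and \eqref{eq:first} gives $u(a-1)=ct_0=zy^r$ in $B/N$.

Elements of $W$ of degree greater than $j$ lie outside $N$. Those of degree less than $j$ are non-zero in $B''$, and remain so in $B/N$ by Lemma~\ref{lem:relations}. The $j$-th ideal of $B/N$ is contained in $J+I(E_1\times\langle a_0\rangle)$, so those of degree $j$ lie outside $N$ by Lemma~\ref{lem:comm}(iii). Thus $W\cap N=0$.
\end{proof}

The following result will supply the element $u$ to which Proposition~\ref{prop:link} is applied.

\begin{proposition}\label{prop:inner}
Let $B$ be triangular, let $y$ be wandering, let $1\neq m\in M$, and put $Y=\langle m,y\rangle$. For every $k$, all derivations $Y\to B/Z_k$ are inner.
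\end{proposition}

\begin{proof}
Since $Y$ is finitely generated, a derivation takes its values in some $Z_j/Z_k$. By induction on $j$, it is enough to show that every derivation $d:Y\to U=\Gamma/J\Gamma$ is inner, where $J$ is a finitely generated ideal of $\Lambda$. Write $U=\bigoplus_{\gamma\in H/M}U_\gamma$, where $U_{Mt}=(\Lambda/J)t$, and embed $U$ in the $H$-module $\widehat U=\prod_\gamma U_\gamma$. Let $D\leq M$ be the normal subgroup of $Y$ generated by the elements $m^{y^n}$.

Fix $\gamma=Mt$. By (W1) and Lemma~\ref{lem:comm}(ii), for each finitely generated ideal $J'$ the element $m^{y^n}-1$ acts injectively on $(\Lambda/J')t$ for almost all $n$. We can therefore choose $a\in D$ such that $a-1$ is injective on $U_\gamma$, and then $a'\in D$ such that $a'-1$ is injective on $U_\gamma/U_\gamma(a-1)$. By \eqref{eq:commute}, the $\gamma$-component of $d(a)$ has the form $f_\gamma(a-1)$ with $f_\gamma\in U_\gamma$. For any $c\in D$, another use of \eqref{eq:commute} gives
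\[
d(c)_\gamma(a-1)=d(a)_\gamma(c-1)=f_\gamma(c-1)(a-1),
\]
so that $d(c)_\gamma=f_\gamma(c-1)$.

Put $f=(f_\gamma)\in\widehat U$. The derivation $w\mapsto d(w)-f(w-1)$ vanishes on the normal subgroup $D$, and hence its values are fixed by $D$. But $D$ has no non-zero fixed point on any $U_\gamma$. Consequently $d(w)=f(w-1)$ for all $w\in Y$.

It remains to show that $f$ has finite support. By (W1), $y$ has infinite order modulo $M$. For fixed $\gamma$, the element $m-1$ is injective on $U_{\gamma y^n}=U_\gamma y^n$ for almost all $n$, because $m^{y^{-n}}-1$ is injective on $U_\gamma$. As $f(m-1)\in U$, the support of $f$ meets each coset $\gamma\langle y\rangle$ in a finite set. If this set is non-empty and $\gamma y^n$ is its last member, then $f(y-1)$ has a non-zero component at $\gamma y^{n+1}$. As $f(y-1)\in U$, this happens for only finitely many cosets. Hence $f\in U$.
\end{proof}

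The last two lemmas of this section are needed to pass from one factor of a series to the next.

\begin{lemma}\label{lem:translates}
Let $B$ be triangular, let $y\in H$ have infinite order modulo $M$, and let $S\subseteq H$ be finite.
\begin{enumerate}[label=\textnormal{(\roman*)}]
\item If $W$ and $W'$ are finite-dimensional subspaces of $B$, then $W'\cap\sum_{s\in S}Wy^ns=0$ for almost all $n$.
\item Assume that $y$ satisfies \textnormal{(W1)} and that $H/M$ has unique products. If $0\neq u\in B$, then the elements $uy^ns$, with $s\in S$, are linearly independent for almost all $n$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $X\subseteq H/M$, let $\Gamma_X$ be the sum of the $\Lambda t$ with $Mt\in X$, and put $B_X=\sum_jb_j\Gamma_X$. Let $e$ be the number of non-zero ideals $J_h$, and fix a finite generating set for each of them. Choose a finite set $X_0\subseteq H/M$, containing $1$, such that $b_h\sigma\in\sum_{l<h}b_l\Gamma_{X_0}$ whenever $\sigma$ is one of the generators of $J_h$. Let $P$ be the product set $X_0^e$.

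We claim that if $w\in B_X$ has degree $j$, then its image in $\Gamma/J_j\Gamma$ is supported in $PX$. Write $w=\sum_{l\leq h}b_l\rho_l$ with $\rho_l\in\Gamma_X$. If $h>j$, then $\rho_h\in J_h\Gamma$, so $\rho_h=\sum_\sigma\sigma\rho_\sigma$ with $\rho_\sigma\in\Gamma_X$. We can then eliminate $b_h$ from the expression, at the cost of replacing $X$ by $X_0X$. There is no cost if $J_h=0$. Repeating this until $h=j$ proves the claim.

It follows that $B_X\cap B_{X'}=0$ whenever $PX\cap PX'=\varnothing$. Now choose a finite set $X$ with $W+W'\subseteq B_X$. Then $\sum_sWy^ns\subseteq B_{Xy^nS}$, and $PXy^nS$ meets $PX$ for only finitely many $n$.

(ii) Write $u$ as in \eqref{eq:leading}, and let $J_j$ be defined over the finitely generated subgroup $L$. Choose a finitely generated $E\leq M$ and a finite set $V$ of elements distinct modulo $M$ such that $S\subseteq EV$. By (W1), for almost all $n$ we have $ty^nEy^{-n}t^{-1}\cap L=\{1\}$ for every $t\in T$. Fix such an $n$.

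A non-trivial linear combination of the elements of $S$ has the form $\tau=\sum_{v\in V'}\tau_vv$, where $\varnothing\neq V'\subseteq V$ and $0\neq\tau_v\in\Q E$. Modulo $Z_{j-1}$,
\[
uy^n\tau\equiv\sum_{t\in T}\sum_{v\in V'}b_j\lambda_t\,(ty^n\tau_vy^{-n}t^{-1})\,ty^nv.
\]
Since $H/M$ has unique products, some coset $Mty^nv$ occurs only once. Its coefficient lies outside $J_j$ by Lemma~\ref{lem:comm}(ii). Hence $uy^n\tau\neq0$.
\end{proof}

\begin{lemma}\label{lem:change}
Let $B$ be triangular and let $W$ be a finite-dimensional subspace of $B$. There are a finitely generated subgroup $L\leq M$ and a finite set $D\subseteq H\setminus M$ with the following property. If $\varphi:(H,M)\to(H',M')$ is a morphism which is injective on $L$ and satisfies $\varphi(D)\cap M'=\varnothing$, then $B'=B\otimes_\Gamma\Gamma(H',M')$ is triangular with respect to the elements $b_j\otimes1$, and the natural map $B\to B'$ is injective on $W$.
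\end{lemma}

\begin{proof}
Let $L$ be large for $W$, and let $D$ consist of the elements $t_1t_2^{-1}$ with $t_1\neq t_2$ in $T_W$. Put $\Gamma'=\Gamma(H',M')$. Write $J_j=K_j\Lambda$, where $K_j$ is an ideal of $\Q L$, so that $\Gamma/J_j\Gamma=(\Q L/K_j)\otimes_{\Q L}\Gamma$. Both $\Gamma$ and $\Gamma'$ are flat left $\Q L$-modules, the latter because $\varphi$ is injective on $L$. Therefore
\[
\Tor_1^\Gamma(\Gamma/J_j\Gamma,\Gamma')\simeq\Tor_1^{\Q L}(\Q L/K_j,\Gamma')=0.
\]
Put $J_j'=\varphi(J_j)\Lambda(M')$, a finitely generated proper ideal. We obtain exact sequences
\[
0\longrightarrow Z_{j-1}\otimes_\Gamma\Gamma'\longrightarrow Z_j\otimes_\Gamma\Gamma'\longrightarrow\Gamma'/J_j'\Gamma'\longrightarrow0.
\]
Since $B'$ is the direct limit of the modules $Z_j\otimes_\Gamma\Gamma'$, it is triangular, with ideals $J_j'$.

Write a non-zero element of $W$ as in \eqref{eq:leading}, with $T\subseteq T_W$ and $\lambda_t\in\Lambda(L)$. The elements $\varphi(t)$ are distinct modulo $M'$, and $\varphi(\lambda_t)\notin J_j'$ by Lemma~\ref{lem:comm}(iv). Hence its image in $B'$ is non-zero.
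\end{proof}

\section{Iterated abelian extensions}

In this section we assemble triangular modules into locally soluble groups, and show that a single instance of \eqref{eq:goal} can always be achieved by passing to a quotient of the same kind. Let $F$ be the free group on $x_1,x_2,\ldots$, and put $F_n=\langle x_1,\ldots,x_n\rangle$. We use the same letter for an element of $F$ and for its images in quotients of $F$.

\begin{definition}
Let $R_0\leq R_1\leq\cdots$ be normal subgroups of $F$ such that, for every $i\geq1$, we have $x_i\in R_i$ and the group $A_i=R_i/R_{i-1}$ is torsion-free abelian. Put $H_i=F/R_i$. For every $i\geq1$, let $B_i$ be a triangular module for the pair $(H_i,A_{i+1})$, with generating sequence $(b_{ij})_{j\geq i}$. Let $\delta_i:F\to B_i$ be the derivation given by
\[
\delta_i(x_j)=b_{ij}\quad(j\geq i),\qquad \delta_i(x_j)=0\quad(j<i).
\]
These data form a \emph{tower} $\T$ if the following hold for every $i\geq1$.
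\begin{enumerate}[label=\textnormal{(T\arabic*)},leftmargin=*]
\item $R_{i-1}=\{v\in R_i:\delta_i(v)=0\}$.
\item There is a $\Gamma(H_i,A_{i+1})$-homomorphism $\varepsilon_i:B_i\to\Q H_{i+1}$ with $\varepsilon_i(b_{ij})=x_j-1$ for all $j\geq i$.
\end{enumerate}
A tower $\T'$, whose data we mark with primes, is a \emph{quotient} of $\T$ if $R_i\leq R_i'$ for all $i$. A tower \emph{preserves} a set $\Omega\subseteq F$ if $\Omega\cap R_0=\varnothing$.
\end{definition}

By (T1) and \eqref{eq:conj}, $\delta_i$ embeds $A_i$ in $B_i$ as an $H_i$-module. The ideals of a triangular module are proper, so $b_{ii}\neq0$. Hence in every tower
\begin{equation}\label{eq:nontrivial}
x_i\in R_i\setminus R_{i-1}\qquad(i\geq1).
\end{equation}
Moreover $\varepsilon_i(\delta_i(w))=w-1$ for all $w\in F$, since both sides are derivations and they agree on the generators.

Condition (T1) can also be read as a definition. Suppose that $R_i\trianglelefteq F$ contains $x_1,\ldots,x_i$, and that a $\Q H_i$-module $B_i$ with elements $b_{ij}$ is given. Then (T1) defines a normal subgroup $R_{i-1}$ of $F$ which contains $x_1,\ldots,x_{i-1}$, and $R_i/R_{i-1}$ is torsion-free abelian.

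\begin{lemma}\label{lem:exists}
There exists a tower.
\end{lemma}

\begin{proof}
For each $n$ we define normal subgroups $R_i^{(n)}$ of $F_n$. Put $R_i^{(n)}=F_n$ for $i\geq n$. For $i=n,\ldots,1$, define $R_{i-1}^{(n)}$ by the formula in (T1), using the free $\Q[F_n/R_i^{(n)}]$-module on $b_{ii},\ldots,b_{in}$.

We claim that $R_i^{(n+1)}\cap F_n=R_i^{(n)}$. This is clear for $i\geq n$. If it holds for some $i$ with $1\leq i\leq n$, then $F_n/R_i^{(n)}$ embeds in $F_{n+1}/R_i^{(n+1)}$. The first free module then embeds in the second, compatibly with the derivations, and the claim follows for $i-1$.

Put $R_i=\bigcup_nR_i^{(n)}$, and let $B_i$ be the free $\Gamma(H_i,A_{i+1})$-module on $(b_{ij})_{j\geq i}$. It is triangular, with all ideals zero. It contains the free modules used above at the index $i$, so (T1) holds. Condition (T2) holds because $B_i$ is free.
\end{proof}

\begin{lemma}\label{lem:wandering}
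In any tower, every $y\in F\setminus R_{i+3}$ is wandering for $(H_i,A_{i+1})$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:up}, all the groups $H_l$ are torsion-free and have unique products. The group $A_{i+1}$ embeds in $B_{i+1}$, which is triangular for the pair $(H_{i+1},A_{i+2})$, and $H_{i+1}/A_{i+2}=H_{i+2}$. Thus Lemma~\ref{lem:translates}(i) shows that every element outside $R_{i+2}$ satisfies (W1) for $(H_i,A_{i+1})$. This holds for all $i$, so our element $y$ also satisfies (W1) for $(H_{i+1},A_{i+2})$. Now Lemma~\ref{lem:translates}(ii), applied to $B_{i+1}$, gives (W2) for $(H_i,A_{i+1})$.
\end{proof}

A relation imposed on $B_i$ changes the groups acting on $B_1,\ldots,B_{i-1}$. The next lemma shows that these modules can be adjusted, provided that a certain finite-dimensional part of $B_i$ survives.

\begin{lemma}\label{lem:propagate}
Let $\T$ be a tower preserving a finite set $\Omega$, and let $i\geq1$. There is a finite-dimensional subspace $W$ of $B_i$ with the following property. If $N\leq\ker\varepsilon_i$ is a submodule such that $B_i/N$ is triangular and $W\cap N=0$, then $\T$ has a quotient $\T'$ which preserves $\Omega$ and satisfies $B_i'=B_i/N$ and $R_l'=R_l$ for all $l\geq i$.
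\end{lemma}

\begin{proof}
For $w\in R_h\setminus R_{h-1}$, call $wR_{h-1}\in A_h$ the \emph{leading term} of $w$. We choose finitely generated subgroups $E_h\leq A_h$ as follows. Initially, $E_h$ is generated by those leading terms of elements of $\Omega$ which belong to $A_h$. Then, for $l=1,\ldots,i-1$ in this order, apply Lemma~\ref{lem:change} to $B_l$ and the subspace spanned by the image of $E_l$. This gives a subgroup $L_l\leq A_{l+1}$ and a finite set, which we lift to a finite set $D_l\subseteq F\setminus R_{l+1}$. Adjoin $L_l$ to $E_{l+1}$, and adjoin the leading terms of the elements of $D_l$ to the appropriate groups $E_h$, where $h\geq l+2$. Step $l$ does not alter $E_1,\ldots,E_l$. At the end, let $W$ be spanned by the image of $E_i$ in $B_i$.

Let $N$ be as in the statement. Put $R_l'=R_l$ for $l\geq i$, $B_l'=B_l$ for $l>i$, and $B_i'=B_i/N$. Define $R_{i-1}'$ by (T1). Then (T2) holds for $B_i'$, we have $R_{i-1}\leq R_{i-1}'$, and $E_h$ embeds in $A_h'$ for all $h\geq i$.

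We continue downwards. Let $1\leq l<i$. Suppose that $R_h'\geq R_h$ has been defined for $h\geq l$, and that $E_h$ embeds in $A_h'$ for $h>l$. The natural morphism $(H_l,A_{l+1})\to(H_l',A_{l+1}')$ is injective on $L_l$. Also $D_l\cap R_{l+1}'=\varnothing$, since the leading terms of the elements of $D_l$ survive. By Lemma~\ref{lem:change}, the module
\[
B_l'=B_l\otimes_{\Gamma(H_l,A_{l+1})}\Gamma(H_l',A_{l+1}')
\]
is triangular, and $E_l$ embeds in it. The map $\varepsilon_l$ induces a map $\varepsilon_l'$ as in (T2). Define $R_{l-1}'$ by (T1). Since $\delta_l'(w)=\delta_l(w)\otimes1$, we have $R_{l-1}\leq R_{l-1}'$, and $E_l$ embeds in $A_l'$.

This defines a quotient $\T'$ of $\T$. It preserves $\Omega$, because the leading terms of the elements of $\Omega$ survive.
\end{proof}

\begin{proposition}\label{prop:step}
Let $\T$ be a tower preserving a finite set $\Omega$. Let $i\geq1$ and $k\geq i+3$, let
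\[
z\in R_i\cap F_k,\qquad m\in R_{i+1}\setminus R_i,\qquad y\in F\setminus R_k,
\]
and put $Y=\langle m,y\rangle\leq F$. Then $\T$ has a quotient $\T'$ which preserves $\Omega$ and satisfies $z\in[Y,Y]R_{i-1}'$.
\end{proposition}

\begin{proof}
Write $B=B_i$ and $\delta=\delta_i$, and let $(Z_j)$ be the filtration of $B$. By Lemma~\ref{lem:wandering}, $y$ is wandering for $(H_i,A_{i+1})$.

We first show that $\delta(Y\cap R_i)\not\subseteq Z_k$. Otherwise $\delta$ induces a derivation $YR_i/R_i\to B/Z_k$. This is inner by Proposition~\ref{prop:inner}, so
\[
\delta(y)\equiv f(y-1)\pmod{Z_k}
\]
for some $f\in B$. Let $\varepsilon$ be the composite of $\varepsilon_i$ with the natural map $\Q H_{i+1}\to\Q H_k$. It kills $Z_k$, because $x_1,\ldots,x_k\in R_k$. Hence
\[
\bigl(1-\varepsilon(f)\bigr)(y-1)=0\qquad\text{in }\Q H_k.
\]
The element $y$ has infinite order in $H_k$, so $y-1$ is not a zero divisor, and $\varepsilon(f)=1$. This is impossible, since by (T2) the image of $\varepsilon$ lies in the augmentation ideal.

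Thus there is $v\in Y\cap R_i$ such that $u=\delta(v)$ has degree $j>k$. On the other hand $\delta(z)\in Z_k\leq Z_{j-1}$, because $z\in F_k$. Let $W$ be given by Lemma~\ref{lem:propagate}. By Proposition~\ref{prop:link}, there is a submodule $N\leq B\mm+\delta(z)\Gamma$ such that $B/N$ is triangular, $W\cap N=0$, and
\[
u(m^{y^n}-1)y^{-r}\equiv\delta(z)\pmod N
\]
for some integers $n$ and $r$. Now $\varepsilon_i$ kills $B\mm$, and $\varepsilon_i(\delta(z))=z-1=0$. Hence $N\leq\ker\varepsilon_i$, and Lemma~\ref{lem:propagate} yields a quotient $\T'$ preserving $\Omega$, with $B_i'=B/N$. By \eqref{eq:conj}, the elements $[v,m^{y^n}]^{y^{-r}}$ and $z$ of $R_i'$ have the same image under $\delta_i'$. They are therefore congruent modulo $R_{i-1}'$.
\end{proof}

The following lemma is needed only to obtain many non-isomorphic examples.

\begin{lemma}\label{lem:branch}
Let $\T$ be a tower preserving a finite set $\Omega$. There are an element $w\in F_5\setminus R_0$ and a quotient $\T'$ of $\T$ which preserves $\Omega$ and satisfies $w\in R_0'$.
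\end{lemma}

\begin{proof}
By \eqref{eq:nontrivial} and Lemma~\ref{lem:wandering}, the element $y=x_5$ is wandering for $(H_1,A_2)$, and $x_2$ is non-trivial in $A_2$. Put $a_n=x_2^{y^n}$ and $w_n=[x_1,a_n]\in R_1$, so that $\delta_1(w_n)=b_{11}(a_n-1)$. By (W1) and Lemma~\ref{lem:comm}(ii), this is non-zero for almost all $n$, and then $w_n\notin R_0$.

Let $W\leq B_1$ be given by Lemma~\ref{lem:propagate}. For almost all $n$, Lemma~\ref{lem:fix} applies with $C=\{b_{11}\}$ and $E=\langle a_n\rangle$. It gives a submodule $N\leq B_1\mm\leq\ker\varepsilon_1$ which contains $\delta_1(w_n)$ and satisfies the hypotheses of Lemma~\ref{lem:propagate}. Take $w=w_n$ for a sufficiently large $n$.
\end{proof}

\section{The counterexample}

Consider the quintuples $(i,k,z,m,y)$ with $i\geq1$, $k\geq i+3$, $z\in F_k$ and $m,y\in F$. Arrange them in a sequence $q_0,q_1,\ldots$ in which each occurs infinitely often. For every finite binary string $\sigma$ we define a tower $\T_\sigma$ and a finite set $\Omega_\sigma$ preserved by it. For the empty string, take the tower of Lemma~\ref{lem:exists} and the empty set.

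Let $\sigma$ have length $s$, and write $q_s=(i,k,z,m,y)$. If the conditions
\begin{equation}\label{eq:active}
z\in R_i,\qquad m\in R_{i+1}\setminus R_i,\qquad y\notin R_k
\end{equation}
hold in $\T_\sigma$, let $\T^*$ be a quotient of $\T_\sigma$ given by Proposition~\ref{prop:step} for $q_s$ and $\Omega_\sigma$. Otherwise let $\T^*=\T_\sigma$. Apply Lemma~\ref{lem:branch} to $\T^*$ and $\Omega_\sigma$, obtaining an element $w_\sigma\in F_5$ and a tower $\T'$. Put
\[
\T_{\sigma0}=\T^*,\quad\Omega_{\sigma0}=\Omega_\sigma\cup\{w_\sigma\},
\qquad
\T_{\sigma1}=\T',\quad\Omega_{\sigma1}=\Omega_\sigma.
\]

Now let $\alpha$ be an infinite binary sequence. Denote by $R_{i,s}$ the subgroup $R_i$ of the tower attached to the initial segment of $\alpha$ of length $s$. These subgroups increase with $s$. Define
\[
R_i^\alpha=\bigcup_sR_{i,s},\qquad G=G_\alpha=F/R_0^\alpha,\qquad N_i=R_i^\alpha/R_0^\alpha.
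\]

\begin{lemma}\label{lem:limit}
The group $G$ is the union of the normal subgroups $N_i$, and each factor $N_i/N_{i-1}$ is a non-trivial torsion-free abelian group. Moreover, for every $i\geq1$ and $z\in N_i$ there is an integer $k$ such that $z\in[Y,Y]N_{i-1}$ whenever $Y=\langle m,y\rangle$ with $m\in N_{i+1}\setminus N_i$ and $y\in G\setminus N_k$.
\end{lemma}

\begin{proof}
By \eqref{eq:nontrivial}, we have $x_i\in R_{i,s}\setminus R_{i-1,s}$ for every $s$. Hence $x_i\in N_i\setminus N_{i-1}$, and $G=\bigcup_iN_i$. The factor $N_i/N_{i-1}$ is the direct limit of the torsion-free abelian groups $R_{i,s}/R_{i-1,s}$, so it is torsion-free abelian.

Represent $z$ by an element of $F$, and choose $k\geq i+3$ so that this element lies in $F_k$. Given $m$ and $y$ as in the statement, represent them too by elements of $F$. The conditions \eqref{eq:active} then hold at all sufficiently late stages $s$, and at one of these stages $q_s=(i,k,z,m,y)$. Proposition~\ref{prop:step} was applied there, so $z\in[Y,Y]R_{i-1,s+1}$ in $F$. The assertion follows on passing to $G$.
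\end{proof}

\begin{proposition}\label{prop:minimal}
If a subgroup $X$ of $G$ is contained in no $N_i$, then $[X,X]=G$. In particular, $G$ is perfect and every proper subgroup of $G$ lies in some $N_i$.
\end{proposition}

\begin{proof}
Suppose that $X$ contains an element $m\in N_{i+1}\setminus N_i$, where $i\geq1$. Let $z\in N_i$, and take $k$ as in Lemma~\ref{lem:limit}. By hypothesis $X$ contains an element $y\notin N_k$, and so $z\in[X,X]N_{i-1}$. Thus
\[
N_i\leq[X,X]N_{i-1}.
\]
Since $N_i\neq N_{i-1}$, it follows that $X$ contains an element of $N_i\setminus N_{i-1}$. We may therefore repeat the argument with $i-1,\ldots,1$ in place of $i$, and we obtain $N_i\leq[X,X]$. As $X$ meets $N_{i+1}\setminus N_i$ for infinitely many $i$, we conclude that $[X,X]=G$.
\end{proof}

\begin{proposition}\label{prop:many}
The groups $G_\alpha$ fall into $2^{\aleph_0}$ isomorphism classes.
\end{proposition}

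\begin{proof}
Suppose that $\alpha$ begins with $\sigma0$ and $\beta$ begins with $\sigma1$. Then $w_\sigma\in R_0^\beta$. On the other hand $w_\sigma\notin R_0^\alpha$, because all the later towers along $\alpha$ preserve $\Omega_{\sigma0}$. Hence the kernels of the natural maps $F_5\to G_\alpha$ are pairwise distinct. There are only countably many homomorphisms from $F_5$ to a given countable group, so each isomorphism class contains $G_\alpha$ for only countably many $\alpha$.
\end{proof}

Since $N_i$ is soluble of derived length at most $i$, Lemma~\ref{lem:limit} and Propositions~\ref{prop:minimal} and~\ref{prop:many} prove the Main Theorem.

The class of soluble-by-(finite rank) groups is countably recognizable as well \cite{DES2007}. The same examples show that proper subgroups do not suffice to recognize it, so that the locally soluble case in \cite{DES2005} cannot be omitted.

\begin{corollary}
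There is a torsion-free locally soluble group which is not soluble-by-(finite rank), although any finitely many of its proper subgroups lie in a common soluble normal subgroup.
\end{corollary}

\begin{proof}
Let $G$ be as in the Main Theorem. Finitely many proper subgroups of $G$ lie in a common $N_i$. Suppose that $G$ is soluble-by-(finite rank). Then $G/N_i$ has finite rank for some $i$. For $l>i$, the group of automorphisms which $G$ induces on $N_l/N_{l-1}$ is locally soluble and linear over $\Q$. It is therefore soluble, by Zassenhaus's theorem that locally soluble linear groups are soluble, and so it is trivial because $G$ is perfect. Hence $G/N_i$ is a non-trivial perfect hypercentral group. This contradicts Gr\"un's lemma, according to which the centre and the second centre of a perfect group coincide.
\end{proof}

\end{document}
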